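\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\SC}[2]{\mathcal{S}(#1,#2)}
\newcommand{\St}{\operatorname{St}}
\newcommand{\defn}[1]{\emph{#1}}

\title{A Simple Way to Tell a Spherical Subword Complex from Its Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blind and Mani proved in 1987 that a simplicial polytope can be recovered from its facet-ridge graph, and Kalai then found a proof by counting.
Ceballos and Doolittle obtained the same conclusion for spherical subword complexes of finite type by topological methods, and Yang extended it to shellable spheres.
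We give a short, self-contained proof of the theorem of Ceballos and Doolittle.
One cancellation in the Coxeter group produces exactly the facet orders that Kalai's count requires.
The proof is constructive and works for every Coxeter group.
The same cancellation shows that spherical subword complexes of infinite type are strongly vertex decomposable, as Ceballos and Doolittle conjectured.
\end{abstract}

\maketitle

\section{Introduction}

The faces of a simplicial polytope can be read off from a small amount of data: it is enough to know which pairs of facets share a ridge.
Perles conjectured this in the dual language of simple polytopes, and Blind and Mani proved it using homology.

\begin{theorem}[Blind and Mani~\cite{BM}]
For simplicial polytopes, each isomorphism of facet-ridge graphs is induced by exactly one isomorphism of boundary complexes.
\end{theorem}

A year later, Kalai~\cite{Kalai} replaced the topology by a count over acyclic orientations of the graph.
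Blind and Mani had asked whether convexity is needed at all, and Kalai later predicted that it is not.

\begin{conjecture}[Blind and Mani~\cite{BM}, Kalai~\cite{KalaiBlog}]\label{conj_kalai}
For simplicial spheres, each isomorphism of facet-ridge graphs is induced by exactly one simplicial isomorphism.
\end{conjecture}

The spherical subword complexes of Knutson and Miller~\cite{KM} are a natural test case.
They include cluster complexes of finite type and multiassociahedra~\cite{CLS}.
Those that are double root free have recently been shown to be polytopal~\cite{BGS,Li}, but polytopality remains open in general.

Ceballos and Doolittle~\cite[Theorem~5.1]{CD} proved Conjecture~\ref{conj_kalai} for spherical subword complexes of finite type.
They show that these complexes are strongly vertex decomposable, and then extend the homological argument of~\cite{BM} to strongly shellable spheres.
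Yang~\cite{Yang} went on to reconstruct all shellable spheres, a class that contains the spherical subword complexes of every type.
Her proof uses Kalai's count to find a shelling.
It then identifies the stars of all faces by means of compatible families of $k$-systems, removal of free facets from balls, and induction on the dimension.

We show that subword complexes need none of this machinery.

\begin{theorem}[cf.\ Theorem~\ref{thm_main}]
The facet-ridge graph determines a spherical subword complex, of finite or infinite type.
\end{theorem}

Kalai's argument applies as soon as the facets can be suitably ordered starting with the star of any prescribed vertex.
For a polytope, linear functionals supply these orders.
For a subword complex, we order the facets lexicographically, \emph{reading the word outward from the prescribed position}.
Lemma~\ref{lem_flip} shows that this works.
The whole proof uses only two background facts: a ridge of a sphere lies in two facets, and the generators of a Coxeter group are involutions.

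The counting argument is Kalai's, and we include it in full.
The lexicographic order read from left to right goes back to Knutson and Miller~\cite[Remark~4.5]{KM}; see also~\cite{PS}.
The idea of bringing an arbitrary position to the front appears in~\cite{CD}, where it is carried out by rotating the word~\cite{CLS}; this requires a longest element, and hence finite type.
Our contribution is the outward order, together with the observation that it makes Kalai's argument apply directly.
The method does not give Yang's theorem for general shellable spheres.

Section~\ref{sec_prelim} fixes notation.
Section~\ref{sec_reconstruction} presents Kalai's argument, and Section~\ref{sec_spherical} constructs the orders it needs.
The two are put together in Section~\ref{sec_main}, which completes the proof.
Section~\ref{sec_vd} gives a second application of Lemma~\ref{lem_flip}, and Section~\ref{sec_further} lists two questions.

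\section{Preliminaries}\label{sec_prelim}

We collect the definitions we need, first for simplicial complexes and then for subword complexes.

\subsection{Simplicial complexes}

All complexes are finite.
A complex $\Delta$ is \defn{pure} if all its facets have the same cardinality, which we call~$d$.
Its \defn{ridges} are then the faces of cardinality $d-1$.
The \defn{facet-ridge graph} $FR(\Delta)$ has the facets as its nodes, and two facets are \defn{neighbors} if they share a ridge.
A simplicial isomorphism $g\colon A\to B$ \defn{extends} a graph isomorphism $f\colon FR(A)\to FR(B)$ if $g(F)=f(F)$ for every facet $F$ of~$A$.

We call a pure complex \defn{closed} if each ridge lies in exactly two facets.
Simplicial spheres are closed.
For a facet $F$ of a closed complex and a vertex $v\in F$, the \defn{flip} $F^v$ is the other facet containing $F\setminus\{v\}$.
The neighbors of $F$ are its $d$ flips, and $F^v$ contains every vertex of $F$ except~$v$.
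In particular, $FR(\Delta)$ is $d$-regular.

By the \defn{star} $\St(v)$ of a vertex $v$ we mean the set of facets containing~$v$.

\begin{lemma}\label{lem_antichain}
In a closed complex, $\St(u)\subseteq\St(v)$ implies $u=v$.
\end{lemma}

\begin{proof}
Take $F\in\St(u)$, so that $v\in F$. If $u\neq v$, then $F^v$ contains $u$ but not~$v$.
\end{proof}

\subsection{Subword complexes}

Let $(W,S)$ be a Coxeter system; it has \defn{finite type} if $W$ is finite.
A word in $S$ with product $\pi\in W$ is a \defn{reduced expression} for $\pi$ if no shorter word has product~$\pi$.
Fix a word $Q=(q_1,\dots,q_r)$ in~$S$, and for $X\subseteq[r]$ write $Q_X$ for the subword in the positions~$X$.
The \defn{subword complex} $\SC{Q}{\pi}$ has as facets the sets $I\subseteq[r]$ for which $Q_{[r]\setminus I}$ is a reduced expression for~$\pi$.
We call $Q_{[r]\setminus I}$ the \defn{word of}~$I$.
The complex is \defn{spherical} if it is a simplicial sphere, in which case it is closed.

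\begin{example}\label{ex_running}
Let $W$ be the symmetric group on three letters, with generators $s_1,s_2$.
Take $Q=(s_1,s_1,s_2,s_2,s_2)$ and $\pi=s_1s_2$.
The facets of $\SC{Q}{\pi}$ are
\[
134,\quad 135,\quad 145,\quad 234,\quad 235,\quad 245.
\]
This is the boundary of a bipyramid over a triangle, and its facet-ridge graph is the graph of a triangular prism.
\end{example}

\section{Reconstruction by Counting}\label{sec_reconstruction}

This section is Kalai's argument~\cite{Kalai}, reduced to the stars of vertices.
Throughout, $\Delta$ is a closed complex with $d\geq1$, and an \defn{order} is a total order of its facets.

Given an order, a \defn{peak} is a pair $(F,v)$, where $F$ is a facet and $v\in F$, such that no later neighbor of $F$ contains~$v$.
Every vertex $v$ forms a peak with the last facet containing it.
The order is \defn{good} if there are no other peaks.

Let $h_k$ be the number of facets with exactly $k$ later neighbors, and define the \defn{weight} of the order to be $d\,h_0+h_1$.
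The weight is computed from the graph $FR(\Delta)$ alone.

\begin{lemma}\label{lem_count}
The weight of an order is at least the number of vertices of~$\Delta$, with equality if and only if the order is good.
\end{lemma}

\begin{proof}
A pair $(F,v)$ is a peak exactly when $F$ has no later neighbor other than possibly $F^v$.
So $F$ belongs to $d$ peaks if it has no later neighbor, to one peak if it has exactly one, and to none otherwise.
The weight is therefore the number of peaks.
Each vertex belongs to at least one peak, and to exactly one for all vertices precisely when the order is good.
\end{proof}

A \defn{candidate} is a set of the form $\{F' : F'\leq F\}$, where $\leq$ is an order of minimum weight and $F$ has at most one later neighbor in it.
This notion also depends only on the graph.

\begin{theorem}\label{thm_kalai}
Suppose that the star of each vertex of $\Delta$ is an initial segment of some good order.
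Then the stars of the vertices are exactly the inclusion-minimal candidates of $FR(\Delta)$.
\end{theorem}

\begin{proof}
Good orders exist, so by Lemma~\ref{lem_count} they are the orders of minimum weight.

\emph{Every star is a candidate.}
Take a good order beginning with $\St(p)$, and let $F$ be the last member of $\St(p)$.
All neighbors of $F$ other than $F^p$ contain $p$, so they precede~$F$.

\emph{Every candidate contains a star.}
Suppose $F$ has at most one later neighbor in a good order.
Then $F$ belongs to a peak $(F,v)$.
As the order is good, $F$ is the last facet containing $v$, so $\St(v)\subseteq\{F':F'\leq F\}$.

These two statements show that every minimal candidate is a star.
Conversely, a candidate properly contained in a star would contain a smaller star, which Lemma~\ref{lem_antichain} forbids.
\end{proof}

\section{Spherical Subword Complexes}\label{sec_spherical}

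Our goal in this section is to verify the hypothesis of Theorem~\ref{thm_kalai} for a spherical subword complex $\SC{Q}{\pi}$ of any type.
Two facets $I,J$ \defn{agree on} a set $K$ of positions if $I\cap K=J\cap K$.

\subsection{Flips next to an interval}

\begin{lemma}\label{lem_flip}
Let $K\subseteq[r]$ and $i\in[r]\setminus K$ be such that $K$ and $K\cup\{i\}$ are intervals, where $K$ may be empty.
If two facets $I,J$ agree on $K$ and $i\in I\setminus J$, then $I^i$ agrees with $I$ on~$K$.
\end{lemma}

\begin{proof}
Write $I^i=(I\setminus\{i\})\cup\{j\}$, and suppose for a contradiction that $j\in K$.
We may assume that $i$ lies to the right of~$K$; otherwise read all words backwards.
Let $x=Q_{K\setminus I}$, and let $y$ be $x$ with the letter in position $j$ deleted.
Within the interval $K\cup\{i\}$, the words of $I$, $I^i$ and $J$ read
\[
x,\qquad y\,q_i,\qquad x\,q_i,
\]
respectively.
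The words of $I$ and $I^i$ coincide outside this interval, and both have product~$\pi$.
Hence $x=yq_i$ in $W$, and so $xq_i=y$ in~$W$.
Replacing $xq_i$ by $y$ in the word of $J$ shortens it by two letters without changing its product.
This is impossible, because that word is reduced.
\end{proof}

\subsection{Orders beginning with a star}

Given a vertex $p$, list the positions as
\begin{equation}\label{eq_list}
p,\ p+1,\ \dots,\ r,\ p-1,\ p-2,\ \dots,\ 1.
\end{equation}
Every initial part of this list is an interval.
The \defn{outward order} from $p$ is the corresponding lexicographic order: $I<J$ if the first listed position at which $I$ and $J$ differ belongs to~$I$.

\begin{theorem}\label{thm_orders}
The outward order from $p$ is good and begins with $\St(p)$.
\end{theorem}

\begin{proof}
It begins with $\St(p)$ because $p$ is listed first.
Let $v$ be any vertex, let $J$ be the last facet containing $v$, and let $I<J$ be another facet containing~$v$.
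We must show that $(I,v)$ is not a peak.

Let $i\in I\setminus J$ be the first listed position at which $I$ and $J$ differ, and let $K$ be the set of positions listed before~$i$.
By Lemma~\ref{lem_flip}, the flip $I^i$ agrees with $I$ on~$K$.
It omits $i$, so $I<I^i$.
Since $v\in J$, we have $v\neq i$, and hence $v\in I^i$.
Thus a later neighbor of $I$ contains~$v$.
\end{proof}

\begin{example}[Example~\ref{ex_running} continued]
For $p=3$ the list is $3,4,5,2,1$, and the outward order is
\[
234<134<235<135<245<145.
\]
The numbers of later neighbors are $3,2,2,1,1,0$.
The weight is $3\cdot1+2=5$, which is the number of vertices.
The first facet with at most one later neighbor is $135$, and the candidate ending there is $\St(3)$.
\end{example}

\section{Subword Complex Reconstruction}\label{sec_main}

Theorems~\ref{thm_kalai} and~\ref{thm_orders} now give the main result.

\begin{theorem}\label{thm_main}
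Let $A$ and $B$ be spherical subword complexes, for arbitrary and possibly different Coxeter systems.
For each graph isomorphism $f\colon FR(A)\to FR(B)$ there is exactly one simplicial isomorphism $g\colon A\to B$ extending~$f$.
\end{theorem}

\begin{proof}
The two graphs have the same degree $d$.
If $d=0$, then $A=B=\{\emptyset\}$ and there is nothing to prove, so let $d\geq1$.
By Theorems~\ref{thm_kalai} and~\ref{thm_orders}, the stars in each complex are the minimal candidates of its graph.
Therefore $f$ maps the stars of $A$ bijectively to the stars of~$B$.
Distinct vertices have distinct stars by Lemma~\ref{lem_antichain}, so there is a unique bijection $g$ between the vertex sets with
\begin{equation}\label{eq_stars}
f(\St(v))=\St(g(v))\qquad\text{for every vertex $v$ of $A$.}
\end{equation}
Condition~\eqref{eq_stars} says that $v\in F$ if and only if $g(v)\in f(F)$, for all vertices $v$ and facets $F$ of~$A$.
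It is thus equivalent to $g(F)=f(F)$ for all facets~$F$.
This proves both existence and uniqueness.
\end{proof}

For finite types this is~\cite[Theorem~5.1]{CD}.
The infinite types are the subject of~\cite[Conjecture~5.2]{CD}, and are also covered by~\cite{Yang}.
The proof describes the complex in terms of its graph, as requested in~\cite[Open Problem~5.1]{CD}.

\begin{corollary}
A spherical subword complex with at least one vertex is isomorphic to the complex whose vertices are the minimal candidates of its facet-ridge graph, and whose faces are the families of minimal candidates with a common node.
\end{corollary}

\begin{proof}
The minimal candidates are the stars, and a set of vertices is a face exactly when their stars share a facet.
\end{proof}

\section{Vertex Decomposability in Infinite Type}\label{sec_vd}

This section is not needed for Theorem~\ref{thm_main}.
Recall that a pure complex is \defn{vertex decomposable} if it is $\{\emptyset\}$, or if it has a vertex whose link and deletion are both vertex decomposable.
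The next statement is proved for finite types in~\cite[Proposition~4.4]{CD}, and is posed for infinite types as~\cite[Conjecture~4.13]{CD}.

\begin{proposition}\label{prop_deletion}
Deleting any vertex $p$ from a spherical subword complex leaves a vertex decomposable complex.
\end{proposition}

\begin{proof}
Let $K_k$ consist of the first $k$ positions in~\eqref{eq_list}.
For a facet $J$, let $\Delta_k(J)$ be the pure complex generated by the sets $I\setminus K_k$, where $I$ runs over the facets that agree with $J$ on~$K_k$.
By flipping, every face omitting $p$ lies in a facet omitting~$p$.
So the deletion of $p$ is $\Delta_1(J)$ for any such facet~$J$.
We prove by descending induction on $k$ that every $\Delta_k(J)$ is vertex decomposable, starting from $\Delta_r(J)=\{\emptyset\}$.

Let $k<r$, let $i$ be the next listed position, and let $\mathcal I$ be the set of facets agreeing with $J$ on~$K_k$.
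If no member of $\mathcal I$ contains $i$, then $\Delta_k(J)=\Delta_{k+1}(J)$.
If all members do, then the link and the deletion of $i$ in $\Delta_k(J)$ both equal $\Delta_{k+1}(J)$.

Otherwise, choose $J_0,J_1\in\mathcal I$ with $i\in J_1\setminus J_0$.
The link of $i$ is $\Delta_{k+1}(J_1)$.
For each $I\in\mathcal I$ containing $i$, Lemma~\ref{lem_flip} applied to $I$ and $J_0$ shows that $I^i\in\mathcal I$, and this facet contains $I\setminus\{i\}$ and omits~$i$.
Hence the deletion of $i$ is $\Delta_{k+1}(J_0)$.
In all three cases the induction hypothesis applies.
\end{proof}

A complex is \defn{strongly vertex decomposable} if, for every nonempty face, the facets containing it and the facets not containing it each generate a vertex decomposable complex.
Ceballos and Doolittle derive this property in finite type from the statement on deletions~\cite[Theorem~4.5]{CD}, and they prove that the two are equivalent in infinite type~\cite[Proposition~4.15]{CD}.
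Proposition~\ref{prop_deletion} therefore settles~\cite[Conjecture~4.14]{CD} as well.

\begin{corollary}
Spherical subword complexes of every type are strongly vertex decomposable.
\end{corollary}

\section{Further Directions}\label{sec_further}

Like Kalai's original method, ours searches through all orders of the graph.
For polytopes, Friedman~\cite{Friedman} found a polynomial time alternative.

\begin{question}
Can the vertex stars of a spherical subword complex be computed in time polynomial in the size of its facet-ridge graph?
\end{question}

By Lemma~\ref{lem_count} and Theorem~\ref{thm_orders}, a spherical subword complex has the largest number of vertices among all closed complexes with its facet-ridge graph.
This suggests a weaker form of~\cite[Question~7.4]{CD}.

\begin{question}
Can a simplicial sphere have the facet-ridge graph of a spherical subword complex, but strictly fewer vertices?
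\end{question}

\end{document}
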